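# Guaranteed Bell violation without a shared reference frame in high dimensions, with optimally few settings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orthogonal measurement triads on a singlet violate a Bell inequality for almost every relative orientation of two laboratories. For qudits, the corresponding guarantee has rested on numerical evidence. We prove that complete sets of mutually unbiased bases on a maximally entangled state give nonlocal statistics for all but finitely many orientations, and that similar explicit measurements exist in every dimension $d$. For large $d$ we then remove the exceptional orientations, the calibration and the need for a pure state. With overwhelming probability, a single random draw of $O(F^{-2}\ln d)$ bases per party reveals the nonlocality of *all* states that have fidelity at least $F$ with *some* maximally entangled state. The margin of violation does not decrease with $d$. A local model shows that no choice of projective measurements can reduce this number of settings by more than a constant factor.

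---

The violation of a Bell inequality [1] certifies entanglement from measurement statistics alone, which makes it the basis of device-independent protocols [2]. Producing a violation, however, usually takes measurements matched to the shared state. For qubits, this means controlling three angles. For $d$-level systems, such as photons sent through a multimode fibre, the unknown transformation has $d^2-1$ parameters. One would therefore like a short, fixed list of measurements that works whatever this transformation is.

For qubits such a list is known. Following the study of random settings by Liang *et al.* [3], Shadbolt *et al.* [4] and Wallman and Bartlett [5] proved that two orthogonal triads on a singlet violate a Clauser–Horne–Shimony–Holt inequality unless they are exactly aligned. Later work treated more parties [6,7] and non-repeatable settings [8]; see [9] for a review. For a given pure entangled state, the probability of violation tends to one as random settings are added [10].

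Less is known about the role of the dimension. With two random settings, the numerically estimated probability of violation falls as $d$ grows [11]. Tabia *et al.* [12] found numerical evidence, for $d=3,4,5$, that complete sets of mutually unbiased bases (MUBs) restore almost certain violation. We know of no proof of this for any $d>2$. Very noisy high-dimensional states are known to be nonlocal [13,14], but that test uses exponentially many settings aligned with the state. Random constructions of Bell violations [15,16] also rely on a suitably matched state.

Here we first prove the guarantee suggested in [12], for every complete set of MUBs. Our main result then shows that logarithmically many uncalibrated bases give a violation in every reference frame and under arbitrary noise on the state, provided a fixed fidelity remains. Finally, we show that this number of settings is optimal up to a constant factor, in both the dimension and the fidelity.

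## Results

***Bell test using complete sets of unbiased bases.*** Alice's setting $x$ is an orthonormal basis $\{u_{xa}\}_a$ of $\mathbb C^d$. Bob's setting $y$ is a basis $\{\bar v_{yb}\}_b$, where the bar denotes complex conjugation. A state $\rho$ gives the statistics

$$p(ab|xy)=\langle u_{xa}\otimes\bar v_{yb}|\rho|u_{xa}\otimes\bar v_{yb}\rangle .$$

These are *local* if they are a mixture of deterministic strategies, each of which assigns an outcome to every setting. Otherwise they violate a Bell inequality. Every maximally entangled state has the form

$$|\Phi_U\rangle=\frac1{\sqrt d}\sum_b |Uv_b\rangle\otimes|\bar v_b\rangle, \tag{1}$$

where $U$ is unitary and the sum is the same for all orthonormal bases $\{v_b\}$. Without a shared frame, $U$ is unknown.

Put $n=d^2-1$. We call a party's settings *complete* if there are traceless unitaries $X_1,\dots,X_n$ with $\mathrm{Tr}\,X_j^\dagger X_k=d\,\delta_{jk}$, each diagonal in one of the measured bases. Any $d+1$ MUBs are complete: take $\sum_a e^{2\pi i ak/d}|u_{xa}\rangle\langle u_{xa}|$ for $k=1,\dots,d-1$. Such MUBs exist when $d$ is a prime power [17]. In any dimension, one can instead use eigenbases of the $n$ nontrivial Weyl (shift-and-phase) operators.

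**(I)** *If each party has a finite complete set of settings, the statistics of $\Phi_U$ are nonlocal for all but finitely many $U$, up to a phase.*

*Proof.* Let $X_j$ and $Y_k$ be the two parties' unitaries. Assign each to one setting that diagonalises it. The correlators

$$E_{jk}=\langle\Phi_U|X_j\otimes Y_k|\Phi_U\rangle=\tfrac1d\,\mathrm{Tr}\,(U^\dagger X_jU\,Y_k^{T})$$

are then functions of the statistics. They satisfy $U^\dagger X_jU=\sum_kE_{jk}\bar Y_k$. Thus $E$ relates two orthonormal bases of the traceless matrices. It is therefore unitary, and it determines $U$ up to a phase.

A deterministic strategy assigns eigenvalues $\alpha_j,\beta_k$ of modulus one to the operators, so $\|\alpha\|=\|\beta\|=\sqrt n$. A local model gives $E=\sum_\lambda w_\lambda\,\alpha_\lambda\beta_\lambda^T$ with positive weights summing to one. Hence

$$n=\sum_{jk}|E_{jk}|^2=\sum_\lambda w_\lambda\,\mathrm{Re}\,\langle E\bar\beta_\lambda|\alpha_\lambda\rangle\le n. \tag{2}$$

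Equality in the Cauchy–Schwarz inequality forces $E\bar\beta_\lambda=\alpha_\lambda$ for every $\lambda$. Since $E$ has rank $n$, the vectors $\bar\beta_\lambda$ span $\mathbb C^n$. So $E$ is determined by a choice of $n$ deterministic strategies, and there are finitely many such choices. ∎

Bell expressions that rotate with the laboratories and remain at their quantum bound, as in (2), were studied for binary outcomes by Epping *et al.* [18].

For qubit triads, $\alpha$ and $\beta$ are vertices of a cube. An orthogonal map that sends three independent vertices to vertices is a symmetry of the cube. The only exceptions are then the aligned triads, in agreement with [4,5].

***Bell tests using few, completely random bases.*** The scheme above needs at least $d+1$ calibrated settings, and its violation can be arbitrarily small. To state a robust guarantee we use the fully entangled fraction

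$$F(\rho)=\max_U\langle\Phi_U|\rho|\Phi_U\rangle,$$

which does not depend on the frames. With $m$ settings per party, we quantify the violation by the distance to the local set [19],

$$\mathcal N(p)=\min_{p'\ \mathrm{local}}\ \frac1{2m^2}\sum_{x,y,a,b}\big|p(ab|xy)-p'(ab|xy)\big| .$$

By the minimax theorem, $\mathcal N(p)$ is the largest amount by which $p$ exceeds the local bound of a game with uniformly chosen settings and payoffs in $[0,1]$.

**(II)** *Let $d\ge3$ and $1\le m\le d/\ln d$. Draw $m$ bases for each party independently from the Haar measure. With probability at least $1-3e^{-d}$, the following holds for all states $\rho$ simultaneously:*

$$\mathcal N(p)\ \ge\ \frac{F(\rho)}{3200}-334\sqrt{\frac{\ln d}{m}} . \tag{3}$$

The probability refers only to the initial draw. The frames and the noise may be chosen afterwards, by an adversary who knows the bases.

The difficulty is that such an adversary can tune $U$ to favour any one deterministic strategy. We show that $U$ cannot favour a long list of strategies once repeated outcomes are discounted. Sampling from a local model, in the spirit of Maurey's empirical method [20], produces just such a list.

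*Proof.* Put

$$\varepsilon=\sqrt{\frac{\ln d}{m}},\qquad s=\Big\lfloor\frac{d}{m\ln d}\Big\rfloor,\qquad K=sd .$$

*The score.* Let $z=\sqrt d\,\langle u|\phi\rangle$, with $\phi$ a fixed unit vector and $u$ a uniformly random one. Then $t=|z|^2$ has density $\frac{d-1}{d}(1-t/d)^{d-2}$, which is at least $1/e$ on $[0,1]$. Writing $r_+=\max(r,0)$, define

$$g(z)=(1-|z|^2)_+\,(|z|^2-\kappa),$$

with $\kappa\in(0,1)$ chosen so that $\mathbb E\,g(z)=0$. We have $|g|\le1$. The functions $g$ and $|z|^2g$ are Lipschitz with constants $4$ and $6$. Moreover,

$$\zeta:=\mathbb E\,|z|^2g(z)=\mathbb E\,(1-t)_+(t-\kappa)^2\ge\frac1e\int_0^1(1-t)(t-\kappa)^2dt\ge\frac1{36e}>\frac1{100}.$$

Let $\omega$ be a sequence of $K$ outcome pairs $(a,b)$. For each $b$, retain the first $s$ pairs with that value of $b$, or all of them if there are fewer. Let $T(\omega)$ be the set of *distinct* retained pairs, and define

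$$S_U^{xy}(\omega)=\frac1K\sum_{(a,b)\in T(\omega)}g\big(\sqrt d\,\langle u_{xa}|U|v_{yb}\rangle\big).$$

Our Bell expression is

$$I_U(p)=\frac1{m^2}\sum_{x,y}\mathbb E\,S_U^{xy}(\omega),$$

where, in each term, $\omega$ consists of $K$ independent samples of $p(\cdot\,\cdot|xy)$. Changing one entry of $\omega$ adds or removes at most four elements of $T(\omega)$. Coupling the samples of $p$ and $p'$ optimally therefore gives

$$|I_U(p)-I_U(p')|\le 4\cdot\frac1{2m^2}\sum_{x,y,a,b}|p(ab|xy)-p'(ab|xy)| . \tag{4}$$

*Three properties of the bases.* Fix a $\frac12$-net $\mathcal U$ of the unitary group in operator norm, with $|\mathcal U|\le5^{2d^2}$. We show in the Methods that, with probability at least $1-3e^{-d}$, all of the following hold.

(A) For every unit vector $\phi$ and all sets $T_x$ of at most $s$ outcomes,

$$\sum_x\sum_{a\in T_x}|\langle u_{xa}|\phi\rangle|^2\le18^2 .$$

(B) For every unit vector $\phi$,

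$$G(\phi):=\frac1m\sum_{x,a}g\big(\sqrt d\langle u_{xa}|\phi\rangle\big)\,|u_{xa}\rangle\langle u_{xa}|\ \ge\ \zeta\,|\phi\rangle\langle\phi|-110\,\varepsilon\,\mathbb 1 .$$

(C) For every $U\in\mathcal U$ and every list of $K$ deterministic strategies,

$$\frac1{m^2}\sum_{x,y}S_U^{xy}(\omega_{xy})\le900\,\varepsilon,$$

where $\omega_{xy}$ is the sequence of outcome pairs that the list gives for the settings $x,y$.

*The local bound.* If $p'$ is local, draw $K$ strategies independently from its model. Each $\omega_{xy}$ then consists of $K$ independent samples of $p'(\cdot\,\cdot|xy)$. Averaging (C) gives

$$I_U(p')\le900\,\varepsilon\qquad\text{for all }U\in\mathcal U. \tag{5}$$

*The quantum value.* Fix $y$, and let $q_b=p(b|y)$. For an outcome with $q_b>0$, let $\sigma_b$ be Alice's conditional state and put $\pi_{xa}=\langle u_{xa}|\sigma_b|u_{xa}\rangle$. The number of retained pairs with this $b$ is $N_b=\min(s,\mathrm{Bin}(K,q_b))$, whose law does not depend on $x$. Given $N_b$, the pair $(a,b)$ lies in $T(\omega)$ with probability $1-(1-\pi_{xa})^{N_b}$. This differs from $N_b\pi_{xa}$ by at most $N_b\pi_{xa}\min(1,s\pi_{xa})$.

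For each $x$, the weights $\min(1,s\pi_{xa})$ lie in $[0,1]$ and sum to at most $s$. So $\sum_a\pi_{xa}\min(1,s\pi_{xa})$ is at most the sum of the $s$ largest $\pi_{xa}$. Property (A) extends to mixed states by linearity, and bounds the total over $x$ by $324$. By (B) and $1/m\le\varepsilon$, the contribution of $b$ to $m^{-1}\sum_x\mathbb E\,S_U^{xy}$ is thus at least

$$\frac{\mathbb E N_b}{K}\Big(\mathrm{Tr}\,\sigma_bG(Uv_{yb})-\frac{324}{m}\Big)\ge\frac{\mathbb E N_b}{K}\Big(\zeta\,\langle Uv_{yb}|\sigma_b|Uv_{yb}\rangle-434\,\varepsilon\Big). \tag{6}$$

With $N'\sim\mathrm{Bin}(K-1,q_b)$, size-biasing and Jensen's inequality give

$$q_b\ \ge\ \frac{\mathbb E N_b}{K}=q_b\,\mathbb E\min\Big(1,\frac{s}{1+N'}\Big)\ \ge\ q_b\,\mathbb E\,\frac{s}{s+N'}\ \ge\ \frac{q_b}{1+dq_b}. \tag{7}$$

Let $r_b=\langle Uv_{yb}\otimes\bar v_{yb}|\rho|Uv_{yb}\otimes\bar v_{yb}\rangle$. This equals $q_b\langle Uv_{yb}|\sigma_b|Uv_{yb}\rangle$, and it vanishes if $q_b=0$. Use (1), the triangle inequality, and Cauchy–Schwarz with $\sum_b(1+dq_b)=2d$:

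$$\langle\Phi_U|\rho|\Phi_U\rangle\le\frac1d\Big(\sum_b\sqrt{r_b}\Big)^2\le2\sum_b\frac{r_b}{1+dq_b}. \tag{8}$$

Summing (6) over $b$, applying (7) and (8), and averaging over $y$, we obtain

$$I_U(p)\ge\frac\zeta2\,\langle\Phi_U|\rho|\Phi_U\rangle-434\,\varepsilon. \tag{9}$$

*The choice of $U$.* Extend (1) linearly to all matrices $W$. Every contraction is a convex combination of unitaries, so $\|\rho^{1/2}\Phi_W\|\le\sqrt{F(\rho)}\,\|W\|$. The point $U\in\mathcal U$ nearest to the optimal unitary therefore has $\langle\Phi_U|\rho|\Phi_U\rangle\ge F(\rho)/4$. For this $U$, Eqs. (4), (5) and (9) give $4\mathcal N(p)\ge\zeta F(\rho)/8-1334\,\varepsilon$, which implies (3). ∎

***Fewer settings cannot give a guarantee.*** One might hope that carefully designed bases would do much better than random ones. This is ruled out already by white noise, and even by the noiseless state.

**(III)** *Let $d^{-1/200}\le V\le1$. Give Alice any $m\le\ln d/(40V^2)$ bases, and give Bob any $d$ or fewer bases. For Haar-random $U$, the statistics of*

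$$\rho=V|\Phi_U\rangle\langle\Phi_U|+(1-V)\,\mathbb 1/d^2$$

*are local with probability tending to one as $d\to\infty$, uniformly in $V$ and in the bases.*

The Methods give the local model. The statement covers all projective measurements, since these are coarse-grainings of bases.

Let $m^*(d,F)$ be the least number of fixed projective measurements per party that reveals the nonlocality of every state with $F(\rho)\ge F$. The state in (III) has $F(\rho)\ge V$. Combining (II) and (III), there is a universal constant $C$ such that

$$\frac{\ln d}{40\,F^2}\ <\ m^*(d,F)\ \le\ \frac{C\ln d}{F^2} \tag{10}$$

for all sufficiently large $d$ and all $d^{-1/200}\le F\le1$.

## Discussion

The guarantee for qubit triads extends to qudits in two ways. With complete sets of unbiased bases it keeps its exact form, with finitely many exceptional frames. If one asks instead for the fewest settings, the answer has order $F^{-2}\ln d$. Random bases attain this order with no exceptional frames, and for any fixed $F>0$. Result (III) also proves that any fixed number of bases, unbiased or not, gives a probability of violation that tends to zero with $d$. This agrees with the numerical trend in [11].

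As in [4,5], the frames must stay fixed during the test, and the violated inequality depends on their orientation. It can be identified from the statistics alone, for example by linear programming on a separate batch of data. We make no claim that this step is efficient.

The constants in (3) are far from optimised, so (II) establishes a scaling law and gives no useful bound at present experimental dimensions. Result (I) has no such restriction. It remains open to find the sharp constant in (10), to construct logarithmically many suitable bases explicitly, and to extend (III) to nonprojective measurements.

## Methods

*Concentration and nets.* Let $f$ be a real function of independent Haar unitaries in $U(d)$ that is $L$-Lipschitz for the $\ell_2$-sum of Hilbert–Schmidt distances. The logarithmic Sobolev inequality of Meckes and Meckes ([21], Theorem 15 and Corollary 17), with Herbst's argument, gives

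$$\mathbb E\,e^{\tau(f-\mathbb Ef)}\le e^{3\tau^2L^2/d},\qquad \Pr[f\ge\mathbb Ef+t]\le e^{-dt^2/(12L^2)} \tag{11}$$

for real $\tau$ and $t>0$. This includes functions of a uniform unit vector in $\mathbb C^d$. We also use the volume bound: any subset of the unit ball of a real $k$-dimensional normed space has an $r$-net of at most $(1+2/r)^k$ points.

*Proof of (A).* This is a standard submatrix estimate; compare [22]. We may assume $|T_x|=s$, which leaves at most $d^{ms}\le e^d$ choices of sets. For fixed sets and fixed $\phi$, the square root of the sum is $1$-Lipschitz in Alice's bases and has mean at most $\sqrt{ms/d}\le1$. It exceeds $9$ with probability at most $e^{-16d/3}$.

A union bound over the sets and over a $\frac12$-net of at most $5^{2d}$ vectors gives failure probability at most $e^{-d}$. The square root is a seminorm in $\phi$, so passing from the net to all unit vectors costs a factor of two. ∎

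*Proof of (B).* Fix unit vectors $\phi$ and $\xi$. Up to a phase, $\xi=\cos\theta\,\phi+\sin\theta\,\phi'$ with $\phi'$ a unit vector orthogonal to $\phi$. Let $w,w'$ be the coordinate vectors of $\phi,\phi'$ in one random basis. Then $\langle\xi|G(\phi)|\xi\rangle$ is the average of $m$ independent copies of

$$X=\sum_ag(\sqrt d\,w_a)\,|\cos\theta\,w_a+\sin\theta\,w'_a|^2 .$$

Given $w$, the vector $w'$ is uniform on the unit sphere of $w^\perp$, and $X$ is $2$-Lipschitz in $w'$. With $h(w)=\sum_ag(\sqrt d\,w_a)|w_a|^2$, we have

$$\mathbb E[X|w]=\cos^2\theta\;h(w)+\sin^2\theta\;\frac{\sum_ag(\sqrt d\,w_a)-h(w)}{d-1}.$$

The function $h$ is $6$-Lipschitz and $\sum_ag(\sqrt d\,w_a)$ is $4d$-Lipschitz. So $\mathbb E[X|w]$ is $9$-Lipschitz for $d\ge3$. Also $\mathbb EX\ge\zeta|\langle\xi|\phi\rangle|^2-1/(d-1)$. Applying (11) first to $w'$ and then to $w$ yields

$$\mathbb E\,e^{\tau(X-\mathbb EX)}\le\exp\Big[3\tau^2\Big(\frac4{d-1}+\frac{81}d\Big)\Big]\le e^{261\tau^2/d}.$$

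The average of $m$ copies thus falls $100\varepsilon$ below its mean with probability at most $\exp(-10^4\,d\ln d/1044)$.

Let $\phi$ and $\xi$ range over a $\frac1d$-net. There are at most $(2d+1)^{4d}\le d^{8d}$ pairs, so the total failure probability is at most $e^{-d}$. Moving arbitrary $\phi,\xi$ to the net changes $\langle\xi|G(\phi)|\xi\rangle-\zeta|\langle\xi|\phi\rangle|^2$ by at most $4/\sqrt d+6/d$. Together with $1/(d-1)$, this is less than $10/\sqrt d\le10\varepsilon$. ∎

*Proof of (C).* Condition on bases of Alice that satisfy (A). Fix $U$ and the list. The sets $T_{xyb}=\{a:(a,b)\in T(\omega_{xy})\}$ depend only on the list and have at most $s$ elements. The quantity in (C) equals

$$\frac1{m^2K}\sum_{y,b}h_{yb}(v_{yb}),\qquad h_{yb}(v)=\sum_x\sum_{a\in T_{xyb}}g\big(\sqrt d\langle u_{xa}|U|v\rangle\big).$$

Its mean over Bob's bases is zero. By Cauchy–Schwarz and (A), each $h_{yb}$ is Lipschitz with constant $4\sqrt d\cdot\sqrt{ms}\cdot18$. There are $md$ pairs $(y,b)$, so the whole expression is Lipschitz in Bob's bases with constant $72/(m\sqrt s)$. Since $s\ge d/(2m\ln d)$, Eq. (11) bounds the probability of exceeding $900\varepsilon$ by

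$$\exp\Big(-\frac{900^2\,d^2}{24\cdot72^2}\Big)\le e^{-6.5\,d^2}.$$

There are $d^{2mK}\le e^{2d^2}$ lists and at most $5^{2d^2}$ net points. A union bound gives failure probability at most $e^{-d^2}$. ∎

*A coupling lemma.* Let $\lambda=(a_1,\dots,a_m)\in\{1,\dots,d\}^m$. The local model for (III) uses the following fact.

*Suppose a distribution $\nu(b)$ and conditional distributions $\mu_x(a|b)$ satisfy*

$$\sum_b\nu(b)\mu_x(a|b)=\frac1d,\qquad \mu_x(a|b)\le\frac{1+\chi}d,\qquad \chi\le\frac1{16m^2}.$$

*Then there is a joint law of $(\lambda,b)$ in which $\lambda$ is uniform and each pair $(a_x,b)$ has law $\nu(b)\mu_x(a_x|b)$.*

*Proof.* Put $j_x=d\mu_x(a_x|b)$. Let $P_b=\prod_xj_x$ be the density of the product law $\prod_x\mu_x(\cdot|b)$ relative to the uniform law, and let $\bar P=\sum_b\nu(b)P_b$. We have

$$1-\sum_x(1-j_x)_+\le P_b\le1+2m\chi,\qquad \sum_b\nu(b)(1-j_x)_+=\sum_b\nu(b)(j_x-1)_+\le\chi .$$

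Hence $|\bar P-1|\le2m\chi$.

Write $\mathbb E_b$ for expectation under the product law. Define the first-order Hoeffding projection

$$Q_bf=\sum_x\mathbb E_b[f|a_x]-(m-1)\,\mathbb E_bf ,$$

so that $\mathbb E_b[f-Q_bf\,|\,a_x]=0$ for every $x$. Let $\mathcal H$ be the space of functions of $\lambda$ whose *uniform* average vanishes whenever one coordinate is fixed. Then $1-\bar P\in\mathcal H$.

The product law and its marginals are within total variation distance $m\chi$ of uniform. So $\|Q_bf\|_\infty\le4m^2\chi\|f\|_\infty$ for $f\in\mathcal H$. The map $\mathcal Tf=\sum_b\nu(b)P_b\,(f-Q_bf)$ sends $\mathcal H$ into itself and satisfies

$$\|\mathcal Tf-f\|_\infty\le8m^2\chi\|f\|_\infty\le\tfrac12\|f\|_\infty .$$

Thus $\mathcal Tf=1-\bar P$ has a solution in $\mathcal H$ with $\|f\|_\infty\le4m\chi\le\frac14$. The weights $d^{-m}\nu(b)P_b\,(1+f-Q_bf)$ are nonnegative and have the required marginals. ∎

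*Proof of (III).* The hidden variable is a uniformly random $\lambda=(a_1,\dots,a_m)$, and Alice outputs $a_x$. Bob's response can then be built separately for each $y$. We first approximate most of the distribution, by an argument akin to soft covering [23]. The lemma then supplies the remainder exactly.

Throughout, $d$ is large and $\langle\cdot\rangle_a$, $\langle\cdot\rangle_b$ denote uniform averages. Set

$$\ell=\ln^2d,\qquad\delta=d^{-0.4},\qquad\eta=d^{-0.08},\qquad\gamma=\frac1{100m^2}.$$

Since $m\le d^{0.01}\ln d$, we have $\ell\eta=o(\gamma^2)$. Suppressing $y$, define

$$Z_x(a,b)=d\,|\langle u_{xa}|U|v_{yb}\rangle|^2,\qquad Y_x=1-V+VZ_x=d^2p(ab|xy),\qquad H_x=\frac{(Y_x-\gamma)_+}{c},$$

where $c$ makes the Haar mean of $H_x$ equal to one. Because $\Pr[Y_x<\gamma]\le\Pr[Z_x<\gamma]\le\gamma$, we have $\gamma(1-\gamma)\le1-c\le\gamma$.

*Typical frames.* With probability $1-o(1)$, for all $x,y,a$ and all $b\ne b'$,

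$$\begin{gathered}H_x\le\ell,\qquad|\langle H_x\rangle_a-1|\le\delta,\qquad|\langle H_x\rangle_b-1|\le\delta,\\ \langle H_x(a,b)H_x(a,b')\rangle_a\le1+\delta,\qquad\langle H_x(a,b)^2\rangle_a\le1+2V^2 .\end{gathered} \tag{12}$$

To see this, note that for each $x,y$ the matrix $(\langle u_{xa}|U|v_{yb}\rangle)_{ab}$ is Haar distributed. Since $\mathrm{Var}\,Z_x\le1$, we get $\mathbb EH_x^2\le1+V^2/c^2\le1+1.1V^2$. Given $Z_x(a,b)$, the variable $Z_x(a,b')$ equals $d-Z_x(a,b)$ times an independent factor. As $H_x$ is nondecreasing in $Z_x$, it follows that $\mathbb E\,H_x(a,b)H_x(a,b')\le1$.

Now truncate $Z_x$ at $\ell/2$. This alters each entry with probability at most $e^{-\ell/4}$ and shifts the means by $o(\delta)$. After truncation, $H_x\le\ell$ and every average in (12) is $4\ell^{3/2}$-Lipschitz. By (11), a deviation of $\delta/2$ has probability at most $2\exp[-d^{1/5}/(768\ell^3)]$. A union bound over $O(d^4)$ choices of indices proves (12). No independence between settings is needed.

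*The first response.* Assume (12). Put $P(\lambda,b)=\prod_xH_x(a_x,b)$ and $M(\lambda)=\langle P\rangle_b$. Call $\lambda$ good if $|M-1|\le\eta$, and bad otherwise.

For good $\lambda$, Bob outputs $b$ with probability $P/(dM)$. For bad $\lambda$, he chooses uniformly among those $b$ with $Y_x(a_x,b)\ge\gamma/2$ for all $x$. At least half of all $b$ qualify. Indeed,

$$\langle(\gamma-Y_x)_+\rangle_b=\gamma-1+c\langle H_x\rangle_b\le\gamma^2+\delta\le2\gamma^2,$$

so each $x$ excludes a fraction at most $4\gamma$.

Fix $a_x=a$, and let $\mathbb E'$ average over the other coordinates of $\lambda$. From (12) and $(1+2V^2)^m\le d^{1/20}$,

$$\mathbb E'M\ge(1-\delta)^m,\qquad\mathbb E'M^2\le(1+\delta)^{m+1}+\ell^2d^{-19/20}.$$

Hence $\mathbb E'(M-1)^2\le d^{-0.38}$, and $\lambda$ is bad with conditional probability at most $d^{-0.22}$. By Cauchy–Schwarz,

$$\mathbb E'[P\,\mathbf 1_{\rm bad}]\le H_x(a,b)\,d^{1/40}d^{-0.11}\le\eta\,H_x(a,b),$$

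whereas $\mathbb E'P=H_x(a,b)(1+O(m\delta))$. Let $R_x(a,b)/d^2$ be the statistics produced by this response. Bad $\lambda$ contribute at most $2d^{-0.22}$ to $R_x$. Therefore

$$R_x=H_x+O(\ell\eta),\qquad R_x=0\ \text{ wherever }Y_x<\gamma/2. \tag{13}$$

*The remainder.* Put $J_x=(Y_x-cR_x)/(1-c)$. We have $Y_x-cH_x=\min(Y_x,\gamma)$ and $\ell\eta=o(\gamma^2)$. So (12) and (13) give

$$0\le J_x\le\frac{1+\gamma}{1-\gamma},\qquad\langle J_x\rangle_a\ge1-\gamma .$$

Both $Y_x/d^2$ and $R_x/d^2$ have a uniform marginal for Alice, and a marginal for Bob that does not depend on $x$. The same therefore holds for $J_x/d^2$. The coupling lemma applies with

$$\nu(b)=\frac{\langle J_x\rangle_a}{d},\qquad\mu_x(a|b)=\frac{J_x(a,b)}{d\,\langle J_x\rangle_a},\qquad\chi=4\gamma .$$

It supplies a second response to the same uniform $\lambda$, with statistics $J_x/d^2$. Bob uses the first response with probability $c$ and the second otherwise. The resulting statistics are exactly $Y_x/d^2=p(ab|xy)$. ∎

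## References

[1] J. S. Bell, Physics **1**, 195 (1964).

[2] N. Brunner, D. Cavalcanti, S. Pironio, V. Scarani and S. Wehner, Rev. Mod. Phys. **86**, 419 (2014).

[3] Y.-C. Liang, N. Harrigan, S. D. Bartlett and T. Rudolph, Phys. Rev. Lett. **104**, 050401 (2010).

[4] P. Shadbolt, T. Vértesi, Y.-C. Liang, C. Branciard, N. Brunner and J. L. O'Brien, Sci. Rep. **2**, 470 (2012); arXiv:1111.1853.

[5] J. J. Wallman and S. D. Bartlett, Phys. Rev. A **85**, 024101 (2012).

[6] C. F. Senel, T. Lawson, M. Kaplan, D. Markham and E. Diamanti, arXiv:1408.1837.

[7] S.-X. Yang, G. N. Tabia, P.-S. Lin and Y.-C. Liang, arXiv:2005.12090.

[8] P. Cieśliński *et al.*, arXiv:2611.15871.

[9] P. Cieśliński *et al.*, arXiv:2307.01251.

[10] V. Lipinska, F. Curchod, A. Máttar and A. Acín, arXiv:1802.09982.

[11] A. Fonseca, A. de Rosier, T. Vértesi, W. Laskowski and F. Parisio, arXiv:1805.09451.

[12] G. N. M. Tabia, V. S. R. Bavana, S.-X. Yang and Y.-C. Liang, Phys. Rev. A **106**, 012209 (2022); arXiv:2205.04037.

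[13] H. Buhrman, O. Regev, G. Scarpa and R. de Wolf, Theory Comput. **8**, 623 (2012).

[14] D. Cavalcanti, A. Acín, N. Brunner and T. Vértesi, Phys. Rev. A **87**, 042104 (2013).

[15] M. Junge and C. Palazuelos, Commun. Math. Phys. **306**, 695 (2011).

[16] C. E. González-Guillén, C. H. Jiménez, C. Palazuelos and I. Villanueva, Commun. Math. Phys. **344**, 141 (2016).

[17] W. K. Wootters and B. D. Fields, Ann. Phys. **191**, 363 (1989).

[18] M. Epping, H. Kampermann and D. Bruß, arXiv:1402.0378.

[19] S. G. A. Brito, B. Amaral and R. Chaves, Phys. Rev. A **97**, 022111 (2018).

[20] G. Pisier, *Remarques sur un résultat non publié de B. Maurey*, Séminaire d'Analyse Fonctionnelle (1980–81), exposé 5.

[21] E. S. Meckes and M. W. Meckes, Electron. Commun. Probab. **18**, no. 78 (2013); arXiv:1210.2681.

[22] R. Adamczak, R. Latała, Z. Puchała and K. Życzkowski, arXiv:1412.7065.

[23] A. D. Wyner, IEEE Trans. Inf. Theory **21**, 163 (1975).
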